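# Density Fluctuations in the Uniform Repulsive Bose Gas at All Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pair correlation function $g(r)$ is obtained at all distances for a weakly repulsive three-dimensional Bose gas, in the thermodynamic limit, at any temperature and any negative chemical potential. For the ideal gas, $g-1=F^2/g_s$, where $F$ is the normalized one-body density matrix and $g_s$ the spin multiplicity. We prove that an arbitrarily weak repulsion $\varepsilon v$ destroys this relation at large distance. Its right side must be divided by $[1+\varepsilon b\ln(1+r)]^2$, with $b$ explicit, and the remaining relative error tends to zero with $\varepsilon$ uniformly in $r$. The static structure factor, which for the ideal gas diverges at an imaginary wave number, becomes finite there. Unlike spins become anticorrelated, with a tail of the same order as the bunching.

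## INTRODUCTION

Bosse, Pathak and Singh [1] gave analytical expressions for $S(q)$ and $g(r)$ of uniform ideal quantum gases. For uncondensed bosons their pair correlation function is the relation $g=1+F^2/g_s$, which goes back to London and Placzek [2]. Interactions have been included by approximate methods [3]. Rigorous work gives convergent expansions and decay bounds [4,5], and comparisons with the ideal gas up to an absolute error [6]. Since $g-1$ is exponentially small at large $r$, these results leave its form there undetermined. We determine it here, using an argument that sums all orders of the interaction.

## THEORETICAL PROCEDURE

We consider bosons with $g_s$ spin states and Hamiltonian

$$H=-\sum_i\Delta_i+\varepsilon\sum_{i<j}v(x_i-x_j).$$

The potential $v\ge0$ is bounded, radial and supported in the unit ball, with $\int v>0$. The state is grand canonical, with inverse temperature $\beta$ and chemical potential $\mu=-m_0^2<0$. It is defined in a box with Dirichlet walls, and the infinite-volume limit is taken first.

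Let $\gamma(r)=\langle a_\sigma^\dagger(0)a_\sigma(x)\rangle$ with $r=|x|$, and put $n=g_s\gamma(0)$ and $F=\gamma/\gamma(0)$. The spin-summed two-particle density is $n^2g(r)$, and

$$S(q)=1+\frac{4\pi n}{q}\int_0^\infty r\sin(qr)\,[g(r)-1]\,dr. \tag{1}$$

We write $g_{\ne}$ for the pair correlation function of two different spin states, and define

$$v_0=\int v(x)\,dx,\qquad v_1=\int v(x)\,e^{2m_0x_1}dx,\qquad b_J=\frac{v_0+Jv_1}{16\pi\beta m_0},\qquad b=b_{g_s}.$$

**Theorem.** *Fix $\beta>0$, $\mu<0$, $g_s$ and $v$. For all sufficiently small $\varepsilon>0$ the infinite-volume limits exist and have the following properties.*

*(a) As $r\to\infty$, $\gamma(r)\sim Ae^{-mr}/r$, where $m=m_0+O(\varepsilon)$ and $A=(4\pi\beta)^{-1}+O(\varepsilon)$.*

*(b) For all $r\ge0$,*

$$g(r)=1+\frac{F(r)^2}{g_s}\,\frac{1+\mathcal E_\varepsilon(r)}{[1+\varepsilon b\ln(1+r)]^2},\qquad \lim_{\varepsilon\to0}\ \sup_{r\ge0}|\mathcal E_\varepsilon(r)|=0. \tag{2}$$

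*At fixed $\varepsilon$, $\mathcal E_\varepsilon(r)$ has a limit as $r\to\infty$. Thus $g(r)-1$ is asymptotic to a positive constant times $e^{-2mr}/(r\ln r)^2$.*

*(c) $S(q)$ is analytic in $|\mathrm{Im}\,q|<2m$ and bounded on the closed strip. As $\varepsilon\to0$,*

$$S(2im)=\frac{g_s\,[1+o(1)]}{\varepsilon n\beta\,(v_0+g_sv_1)}. \tag{3}$$

*(d) If $g_s\ge2$, then as $\varepsilon\to0$,*

$$\lim_{r\to\infty}\frac{g_{\ne}(r)-1}{g(r)-1}=1-\Big(1+\frac{g_sv_1}{v_0}\Big)^2+o(1). \tag{4}$$

For the proof we write $g-1$ as a sum over chains of Brownian loops and cut each chain at parallel planes. This gives a renewal equation for two strands, which we solve near its threshold. Positive constants $c,C$ depend only on $\beta,\mu,g_s,v$. All auxiliary constants are chosen before $\varepsilon$.

**Loop representation.** Let $X=(x,\tau)\in\mathbb R^3\times(\mathbb R/\beta\mathbb Z)$, and write $x$ for $(x,0)$. Along a path of duration $T$, the time $\tau$ advances at unit speed. The measure $Q_{XY}$ on paths from $X$ to $Y$ is $e^{-m_0^2T}$ times the unnormalized Wiener measure with generator $\Delta$, summed over all $T>0$ congruent to the time difference modulo $\beta$. Its mass is $G(Y-X)$.

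For a finite family $\omega$ of paths put

$$U(\omega)=\varepsilon\int_0^\beta d\tau\sum_{\{x,x'\}}v(x-x'),\qquad \phi_\omega(x,\tau)=\varepsilon\sum_{x'}v(x-x').$$

The sums run over the positions occupied by $\omega$ at time $\tau$. With an additional potential $\phi(x,\tau)\ge0$, the loop partition function is

$$\Xi[\phi]=\sum_k\frac{g_s^k}{k!}\int e^{-U(\omega)-\int_\omega\phi}.$$

The integral is over $k$ loops in the box, each with measure $\int dx\,(\beta/T)Q_{xx}$. Define

$$W(\omega|\phi)=e^{-U(\omega)-\int_\omega\phi}\,\frac{\Xi[\phi+\phi_\omega]}{\Xi[\phi]}\in[0,1],$$

with $W=0$ if $\omega$ leaves the box. It obeys the product rule

$$W(\omega\cup\omega'|\phi)=W(\omega|\phi)\,W(\omega'|\phi+\phi_\omega). \tag{5}$$

The local density per spin state and its covariance are

$$\rho[\phi](X)=\int Q_{XX}(d\omega)\,W(\omega|\phi),$$

$$\Gamma[\phi](X,Y)=\int Q_{XY}Q_{YX}(d\omega)\,W(\omega|\phi)+g_s\int Q_{XX}(d\omega)\,W(\omega|\phi)\big\{\rho[\phi+\phi_\omega](Y)-\rho[\phi](Y)\big\}. \tag{6}$$

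By Eq. (5), $\Gamma$ is symmetric. Ginibre's representation of the reduced density matrices [4] states that

$$\gamma(r)=\int Q_{0x}(d\omega)\,W(\omega|0),\qquad n^2[g(r)-1]=g_s\Gamma[0](0,x).$$

Only the second term of Eq. (6) contributes to unlike spins.

Differentiation gives $\delta\ln\Xi=-g_s\int\rho\,\delta\phi$ and $\delta\rho(X)=-\int\Gamma(X,Y)\,\delta\phi(Y)\,dY$. The first identity yields

$$W(\omega|\phi)=\exp\Big\{-U(\omega)-\int_\omega\phi-g_s\int_0^1d\theta\int\phi_\omega\,\rho[\phi+\theta\phi_\omega]\,dX\Big\}. \tag{7}$$

The second, with the Markov property, turns the last term of Eq. (6) into

$$-g_s\varepsilon\int dY'\,du\,v(u)\int_0^1d\theta\int Q_{XY'}Q_{Y'X}(d\omega)\,W(\omega|\phi)\,\Gamma[\phi+\theta\phi_\omega](Y'+u,Y).$$

Iteration leads to the series

$$h_J(X,Y)=\sum_{M\ge0}(-J\varepsilon)^M\int\prod_{i=1}^M dY_{i-1}\,du_i\,d\theta_i\,v(u_i)\prod_{i=0}^M Q_{X_iY_i}Q_{Y_iX_i}(d\omega_i)\,W\Big(\omega_i\Big|\sum_{i'<i}\theta_{i'+1}\phi_{\omega_{i'}}\Big). \tag{8}$$

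Here $X_0=X$, $X_i=Y_{i-1}+u_i$ and $Y_M=Y$. We call each link from $Y_{i-1}$ to $X_i$ a *junction*. Convergence is shown next. Writing $h_J(r)=h_J(0,x)$, we have

$$g-1=\frac{h_{g_s}}{g_s\gamma(0)^2},\qquad g_{\ne}-1=\frac{h_{g_s}-h_0}{g_s\gamma(0)^2}. \tag{9}$$

From now on $J\in\{0,g_s\}$.

**Elementary bounds and the infinite-volume limit.** Give every path the extra weight $e^{c_0(T+\operatorname{diam}\omega)}$, with $c_0$ small, and call the resulting mass $G_*$. The diameter of a bridge from $0$ to $x$ is at most $|x|$ plus that of a bridge from $0$ to $0$. The exponential moment of the latter is at most $Ce^{Cc_0^2T}$. Hence

$$G_*(X)\le Ce^{c_0|x|}\sum_Te^{-m_0^2T/2}\,T^{-3/2}e^{-x^2/4T}.$$

So $\int G_*\,dx$ is bounded in $\tau$. Also $G_*\le Ce^{-c|x|}$ if $|x|\ge1$, or if all durations are at least $\beta/2$. The last condition holds for at least one factor of $B(X)=G_*(X)G_*(-X)$. Therefore

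$$\sup_\tau\int B(x,\tau)\,dx<\infty,\qquad \sup_xB(x,0)<\infty,\qquad \sup B*v*B<\infty, \tag{10}$$

where $v$ acts in space only.

The same estimate applies to a path stopped on a plane at distance between 1 and 2. Given $T$, its distance to the plane is a three-dimensional Bessel bridge [7], and the hitting density is proportional to $T^{-5/2}e^{-x^2/4T}$. Its weighted endpoint density is therefore at most $Ce^{-c|x|}$.

Since $|\Gamma[\phi](X,Y)|\le B(Y-X)+g_sG(0)^2$, Eq. (10) bounds the remainder after $M$ iterations by $(C\varepsilon)^M$. This justifies Eqs. (8) and (9). The corresponding series for general $\phi$ bounds $|\Gamma[\phi]|$ by a function $\bar\Gamma(Y-X)$, independent of $\phi$ and of the box, with $\int\bar\Gamma e^{c|x|}dX<\infty$. Equation (7) now gives, for bounded $\phi,\psi\ge0$,

$$1-W(\omega|0)\le C\varepsilon(1+T)^2,\qquad |W(\omega|\phi+\psi)-W(\omega|\phi)|\le CT\,\|\psi\|_\infty\,e^{-c\,\operatorname{dist}(\omega,\operatorname{supp}\psi)}. \tag{11}$$

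Here $\omega$ is a path inside the box, and the distance is spatial.

Let $\chi(d)\le G(0)$ be the supremum, over $\phi$ and over pairs of boxes containing the ball of radius $d$ about $x$, of the difference between the two values of $\rho[\phi](X)$. Set $\chi(d)=G(0)$ for $d\le0$. By Eq. (7),

$$\chi(d)\le\int Q_{00}(d\omega)\big[\mathbf 1_{\operatorname{diam}\omega\ge d-1}+g_s\varepsilon v_0T\,\chi(d-1-\operatorname{diam}\omega)\big].$$

Thus $\limsup\chi\le C\varepsilon\limsup\chi$, and $\chi(d)\to0$. Consequently $\rho$ and $W$ converge, and the limits are invariant under spatial translations and rotations, time translations and time reversal. Equations (5)–(11) pass to the limit by dominated convergence. We work in infinite volume from here on.

**Cutting a chain into steps.** Take $X=(\alpha,0,0)$ and $Y=(j+\alpha',0,0)$ at time zero, with $\alpha,\alpha'\in[0,1)$ and $j$ a large integer. Then $r=j+\alpha'-\alpha$.

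Regard each loop $\omega_i$ in Eq. (8) as two *strands* from $X_i$ to $Y_i$, the second running backward in time. For every integer $k$ with $(X_i)_1+1\le k\le(Y_i)_1-1$, cut both strands where they first hit the plane $x_1=k$. The *state* at a cut is the pair $(Z_1,Z_2)\in(\mathbb R^2\times\mathbb R/\beta\mathbb Z)^2$ of hitting points.

By the strong Markov property, a chain with at least one cut consists of a first step, an arbitrary sequence of intermediate steps, and a last step:

- A *plain step* carries both strands from one plane to the next.
- In a *junction step* the strands leave a plane $k$ and meet at a point with $k+1\le x_1<k+2$. One or more junctions follow, separated by uncut loops. Then two strands run from a common point to their first cut. This step may advance by any integer.
- The *first step* runs from $X$ to the first cut, and the *last step* from the last cut to $Y$.

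We multiply the measure of each step, without the factors $W$, by $e^{2m_0\times\text{advance}}$. This multiplies $h_J$ by $e^{2m_0r}$. A plain step now has mass one, and each of its strands is a Brownian motion with drift $2m_0$.

The *size* $|\xi|$ of a step is one plus the sum of its durations, its path diameters and its number of junctions. For a positive measure on sequences of steps, we use the *Schur norm*. This is the larger of two suprema: that of the total mass given the initial state, and that of the density of the final state when the initial state has Lebesgue measure. It is submultiplicative and bounds the $L^2$ operator norm.

With the weight $e^{c_0|\xi|}$, the absolute measures satisfy the following bounds.

- Plain steps have norm $O(1)$, and junction steps have norm $O(\varepsilon)$.
- First steps have bounded mass and bounded final density.
- Last steps and uncut chains have bounded mass, uniformly in their endpoints.
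- In the last two items, the terms containing a junction are $O(\varepsilon)$.

Indeed, an uncut loop advances by less than 3, so its exponential factor is bounded. By Eq. (10), a junction followed by such a loop is a convolution of mass $O(\varepsilon)$. A strand joining a cut to $X_i$ or $Y_i$ spans a distance at least 1, so its kernel is bounded and decays exponentially. Summing the geometric series gives all the bounds. Uncut chains use the last two estimates of Eq. (10).

**Expansion of the memory.** Let the steps be $\xi_1,\dots,\xi_N$. By Eq. (5), the product of the factors $W$ in Eq. (8) is a product over the pieces of path, taken in order, each in the potential of the earlier pieces. That potential carries a factor $\theta$ for pieces of earlier loops, and a factor one for pieces of the same loop.

Let $w_l^k\in[0,1]$ be the product of the factors belonging to $\xi_l$, with the potentials of $\xi_1,\dots,\xi_{k-1}$ removed. It depends only on $\xi_k,\dots,\xi_l$. Put

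$$\mathcal W[k,l]=\prod_{i=k}^lw_i^k,\qquad \Delta_l^l=w_l^l,\qquad \Delta_l^k=w_l^k-w_l^{k+1}\quad(k<l).$$

The weight of the chain is $\mathcal W[1,N]$. A step generates a potential of at most $C\varepsilon|\xi|$, so Eqs. (7) and (11) give

$$1-w_l^l\le C\varepsilon|\xi_l|^2,\qquad |\Delta_l^k|\le C\varepsilon|\xi_k||\xi_l|\,e^{-c\,\operatorname{dist}(\xi_k,\xi_l)}\quad(k<l). \tag{12}$$

Now $\mathcal W[1,N]$ is the sum of $\prod_l\Delta_l^{k(l)}$ over all maps with $k(l)\le l$. Let $K[1,N]$ be the part of this sum in which the real intervals $[k(l),l]$ cover $[1,N]$. Summing over partitions of the steps into consecutive *blocks*, and then inverting, we get

$$\mathcal W[1,N]=\sum\prod K[\text{block}],\qquad K[1,N]=\sum(-1)^{\#\text{blocks}-1}\prod\mathcal W[\text{block}]. \tag{13}$$

Write $D$ for the sum of the sizes of the steps in a block.

**Lemma 1.** *For some $\delta>0$, the blocks of $N\ge2$ intermediate steps, weighted by $|K[1,N]|e^{\delta D}$, have total Schur norm $O(\varepsilon)$. For blocks with $N\ge2$ containing a first or last step, the corresponding masses and densities are $O(\varepsilon)$.*

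*Proof.* We use the lace resummation of Brydges and Spencer [8]. Given a covering map, put $l_{-1}=0$, $l_0=1$ and

$$l_{a+1}=\max\{l:k(l)\le l_a\},\qquad k_{a+1}=k(l_{a+1}),$$

until $N$ is reached. Then $l_{a-2}<k_a\le l_{a-1}<l_a$. Hence each step lies in at most two of the intervals $[k_a,l_a]$, which form the *lace*.

Given the lace, the only condition on $k(l)$ for $l_a<l<l_{a+1}$ is $k(l)>l_{a-1}$. The sum over such $k(l)$ telescopes to a factor in $[0,1]$. Therefore

$$|K[1,N]|\le\sum_{\text{laces}}\prod_a|\Delta_{l_a}^{k_a}|. \tag{14}$$

A plain step advances by 1, and a junction step by at least $1-2|\xi|$. The distance between $\xi_k$ and $\xi_l$ is at least the total advance of the steps between them, minus $|\xi_k|+|\xi_l|$. For a small $\kappa\le c_0/5$, Eq. (12) gives

$$|\Delta_l^k|\le C\varepsilon\,e^{2\kappa(|\xi_k|+|\xi_l|)}\,e^{-\kappa(l-k)}\prod_{\substack{k<i<l\\ \xi_i\ \text{junction step}}}e^{2\kappa|\xi_i|}.$$

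For $\delta\le\kappa$, each step receives in total at most the weight $e^{c_0|\xi|}$. An endpoint of a lace interval therefore costs a constant. Any other step receives only $e^{\delta|\xi|}$ if it is plain, and has norm $O(\varepsilon)$ if it is a junction step. For small $\delta$ and $\varepsilon$ these two possibilities together cost at most $e^{\kappa/2}$.

An interval of length $d$ thus contributes at most $C\varepsilon e^{-\kappa d/2}$. Given the preceding interval, it has at most $d$ positions. The sum over all laces is bounded by

$$\sum_{a\ge1}\Big(C\varepsilon\sum_{d\ge1}d\,e^{-\kappa d/2}\Big)^a=O(\varepsilon).$$

First and last steps occur only as endpoints, so the same argument covers them. ∎

We decrease $\delta$ when necessary. Weight each block by $K\zeta^{\text{advance}}$, counting the advance of first and last blocks from the plane $0$ and to the plane $j$, respectively. The intermediate blocks define an operator $\mathcal K(\zeta)$ on functions of the state. The first and last blocks define functions $f_1(\zeta)$ and $f_2(\zeta)$.

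All three are analytic for $e^{-\delta}\le|\zeta|\le e^\delta$. The size $D$ bounds all displacements in a block. Hence $f_1,f_2$ are bounded and decay exponentially in both transverse positions, and they differ by $O(\varepsilon)$ from their values at $\varepsilon=0$ in this weighted norm. Equation (13) gives the renewal formula

$$e^{2m_0r}h_J(r)=[\zeta^j]\,\big\langle f_1,(1-\mathcal K)^{-1}f_2\big\rangle+O(e^{-\delta j}). \tag{15}$$

Here $[\zeta^j]$ is the Laurent coefficient on a fixed circle slightly inside the unit circle, where $\|\mathcal K\|\le|\zeta|+C\varepsilon<1$. The error consists of uncut chains and chains forming a single block.

**A single strand.** The same construction applies to $\gamma$, with one strand, no junctions and the factor $e^{m_0\times\text{advance}}$. The block operator is now a convolution. At transverse momentum $p$ and frequency $\nu\in(2\pi/\beta)\mathbb Z$, its multiplier is

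$$\hat k(\zeta;p,\nu)=\zeta\,e^{m_0-\sqrt{m_0^2+p^2+i\nu}}+O(\varepsilon),$$

uniformly for $|\zeta|\le e^\delta$ and $|\mathrm{Im}\,p|\le\delta$. Let $u_j(p,\nu)=[\zeta^j](1-\hat k)^{-1}$.

Fix a small $p_0$. For $\nu=0$ and $p$ in a complex neighbourhood of $|p|\le p_0$, Rouché's theorem gives exactly one zero $\zeta=e^{E(p)}$ of $1-\hat k$ in this disc. The residue theorem gives

$$u_j(p,0)=a(p)e^{-jE(p)}+O(e^{-\delta j}),\qquad E(p)=\sqrt{m_0^2+p^2}-m_0+O(\varepsilon),\qquad a(p)=1+O(\varepsilon). \tag{16}$$

Both functions are analytic, so the $O(\varepsilon)$ bounds extend to derivatives. For real $p$, $E$ is real, radial and strictly convex. We define $m=m_0+E(0)$.

If $\nu\ne0$ or $|p|\ge p_0/4$, the free multiplier has modulus at most $|\zeta|e^{-c}$. Hence there is a small $\eta\le\delta/4$, independent of $\varepsilon$, such that

$$u_j(p,\nu)=O(e^{-4\eta j})\qquad(\nu\ne0\ \text{ or }\ |p|\ge p_0/4). \tag{17}$$

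Insert Eqs. (16) and (17) into the one-strand version of Eq. (15), and apply Laplace's method to the $p$ integral. Uniformly in $\alpha,\alpha'$,

$$re^{mr}\gamma(r)\longrightarrow a_1(\alpha)a_2(\alpha'). \tag{18}$$

The error is $O(j^{-1/2})$ uniformly in $\varepsilon$. The factors $a_1,a_2$ are real and bounded. Their product is within $O(\varepsilon)$ of its ideal-gas value. That value is $(4\pi\beta)^{-1}$, since Poisson summation gives the ideal-gas function

$$\gamma_0(r)=\frac1{4\pi\beta r}\sum_\nu e^{-r\sqrt{m_0^2+i\nu}}.$$

The limit in Eq. (18) does not depend on the position of the planes. To see this, extend $a_1,a_2$ periodically. The left side depends only on $r$, so $a_1(\alpha+t)a_2(\alpha'+t)=a_1(\alpha)a_2(\alpha')$. Hence $a_1(\alpha+t)/a_1(\alpha)$ is independent of $\alpha$. It is a bounded real multiplicative function of $t\in\mathbb R$, and so equals one. This proves (a).

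**The interaction between the strands.** Let $\tilde K$ and $\tilde{\mathcal K}$ be built from plain steps only, with each strand feeling only its own past. The weights then factorize, so the coefficient of $\zeta^j$ in $\tilde{\mathcal G}=(1-\tilde{\mathcal K})^{-1}$ has multiplier $u_j(p_1,\nu_1)u_j(p_2,-\nu_2)$. Lemma 1 holds for $\tilde K$ with the same proof. Put $V=\mathcal K-\tilde{\mathcal K}$.

These operators conserve the total transverse momentum $P=p_1+p_2$. At fixed $P$ they act on $L^2(dz\,d\tau_1d\tau_2/\beta^2)$, where $z\in\mathbb R^2$ is the transverse separation of the strands. The Schur bounds hold at each $P$. Let $\Omega=e^{-\delta|z|}$ and $\hat V=\Omega^{-1}V\Omega^{-1}$.

**Lemma 2.** *After decreasing $\delta$, the norm of $\hat V$ and its Lipschitz constant in $(P,\zeta)$ are $O(\varepsilon)$. At $P=0$ and $\zeta=1$,*

$$\langle\Omega,\hat V\Omega\rangle=-\varepsilon\,\frac{v_0+Jv_1}{4\beta m_0^2}+o(\varepsilon). \tag{19}$$

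*Proof.* Let $z,z'$ be the initial and final separations in a block. For the first claim it suffices to bound the Schur norm of $|K-\tilde K|e^{3\delta(D+|z|)}$ by $C\varepsilon$, because $|z'|\le|z|+D$.

If the block contains a junction step, then $\tilde K=0$ and $|z|\le D$. The bound follows from Lemma 1 and the estimate for a single junction step.

Suppose all steps are plain, and fix a large constant $C_1$. If $|z|\le C_1D$, use Lemma 1 for $N\ge2$ and Eq. (12) for $N=1$. If $|z|>C_1D$, the strands stay at least $|z|-D$ apart. Equations (11) and (13) then give

$$|K-\tilde K|\le C\varepsilon\,2^NND^2e^{-c(|z|-D)}.$$

Since $N\le D$, this remains below $C\varepsilon e^{-N}$ after multiplication by the weight, provided $C_1$ is large and $\delta$ small. Summing over $N$ proves the first claim.

These majorants, divided by $\varepsilon$, increase with $\varepsilon$. Dominated convergence therefore allows us to compute Eq. (19) path by path. By Eqs. (7) and (14), only two contributions survive at first order.

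The first is minus the direct interaction between one strand in step $1$ and the other strand in step $N$ of a plain block. Integration over $z$ and averaging over $\tau_1,\tau_2$ replace the equal-time potential by $\beta^{-1}\int v(\cdot,u_\perp)\,du_\perp$. The sum over $N$ pairs one step of the first strand with all steps of the second. Each strand spends mean time $1/(2m_0)$ per unit length. The contribution is $-\varepsilon v_0/(4\beta m_0^2)$.

The second is a single step with one junction. We use $\int G\,dx_\perp d\tau=e^{-m_0|x_1|}/(2m_0)$, and the fact that hitting a plane at distance $d$ has weight $e^{-m_0d}$. The contribution is

$$-\frac{J\varepsilon}{\beta}\int_1^2dy_1\,\frac{e^{-2m_0y_1}}{4m_0^2}\int du\,v(u)\,e^{2m_0(y_1+u_1)}=-\frac{J\varepsilon v_1}{4\beta m_0^2}.\qquad∎$$

**The two-strand threshold.** By Plancherel's theorem, the pairing in Eq. (15) is $\int d^2P\,\Phi(P,\zeta)/(2\pi)^2$, where $\Phi$ is the pairing at fixed $P$. Fix a small $P_0\le p_0/2$ such that $|2E(P/2)|\le\eta/2$ for $|P|\le P_0$.

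If $|P|>P_0$, one strand has momentum at least $P_0/2$. By Eqs. (16) and (17), $\tilde{\mathcal G}$ is bounded and analytic in a disc of radius $e^{c}$. As $V=O(\varepsilon)$, a Neumann series bounds $(1-\mathcal K)^{-1}$ on the corresponding annulus. Since $f_1,f_2\in L^2$, these momenta contribute $O(e^{-cj})$.

For $|P|\le P_0$ put $s=\zeta e^{-2E(P/2)}$ and $L=-\ln(1-s)$. We work in the region

$$\mathcal D=\{s:\ e^{-\eta}\le|s|\le e^\eta,\ s\ne1,\ |\arg(s-1)|\ge\pi/4\}.$$

By Eqs. (16) and (17), apart from a term that is bounded and analytic for $|\zeta|<e^{5\eta/2}$,

$$\Omega\tilde{\mathcal G}\Omega=\int_{|p|\le p_0/2}\frac{d^2p}{(2\pi)^2}\,\frac{\psi(p)}{1-s+e(p)}.$$

Here

$$e(p)=e^{E(P/2+p)+E(P/2-p)-2E(P/2)}-1=p\cdot H_Pp+O(|p|^3),$$

$$\psi(p)=[1+e(p)]\,a(P/2+p)\,a(P/2-p)\,|\Omega e^{ip\cdot z}\rangle\langle\Omega e^{ip\cdot z}|,$$

and $H_P$ is the Hessian of $E$ at $P/2$. The operator $\psi(p)$ is Lipschitz in $p$. On $\mathcal D$ the denominator has modulus at least $c(|1-s|+p^2)$.

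Replace $\psi(p)$ by $\psi(0)$ and $e(p)$ by its quadratic part. The integral becomes a multiple of $L$ plus a Lipschitz function of $s$. The error in the integrand is $O\big(|p|/(|1-s|+p^2)\big)$. It differs from its value at $s=1$ by at most

$$\frac{C|1-s|}{|p|\,(|1-s|+p^2)},$$

whose integral is $O(|1-s|^{1/2})$. Thus

$$\Omega\tilde{\mathcal G}\Omega=c_PL\,|\Omega\rangle\langle\Omega|+R(P,s),\qquad c_P=\frac{a(P/2)^2}{4\pi\sqrt{\det H_P}}=\frac{m_0}{4\pi}+O(\varepsilon+|P|). \tag{20}$$

The operator $R$ is uniformly bounded and analytic, and $R(P,s)=R(P,1)+O(|1-s|^{1/2})$. For real $s<1$ it is continuous in $P$, so its uniform limit $R(P,1)$ is continuous too.

The resolvent equation $(1-\mathcal K)^{-1}=\tilde{\mathcal G}+\tilde{\mathcal G}V(1-\mathcal K)^{-1}$ can now be solved exactly:

$$\Omega(1-\mathcal K)^{-1}\Omega=(1-R\hat V)^{-1}R+\frac{c_PL}{1+\mathfrak bL}\,(1-R\hat V)^{-1}|\Omega\rangle\langle\Omega|(1-\hat VR)^{-1}, \tag{21}$$

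$$\mathfrak b(P,s)=-c_P\big\langle\Omega,\hat V(1-R\hat V)^{-1}\Omega\big\rangle.$$

By Lemma 2 and Eq. (20),

$$\mathfrak b(P,s)=\varepsilon b_J\,[1+O(|P|+|1-s|)+o(1)]. \tag{22}$$

The positivity of $b_J$ is what excludes a pole. Take $P_0$ and $\varepsilon$ small. Near $s=1$, both $\mathfrak b$ and $L$ have arguments close to zero. Away from $s=1$, $\mathfrak bL=O(\varepsilon)$. Hence $|1+\mathfrak bL|\ge c(1+\varepsilon|L|)$, and Eq. (21) continues $\Phi$ analytically to $\mathcal D$.

Write $\mathfrak b_P=\mathfrak b(P,1)$. Pairing Eq. (21) with $\Omega^{-1}f_1$ and $\Omega^{-1}f_2$ gives

$$\Phi=A_0(P)+A_1(P)\,\frac{L}{1+\mathfrak b_PL}+O(|1-s|^{1/3}), \tag{23}$$

uniformly in $\varepsilon,P,\alpha,\alpha'$. The coefficient $A_1$ is bounded, continuous in $P$, and within $O(\varepsilon)$ of its value at $\varepsilon=0$. At $P=0$ it is a real function of $\alpha$ times a real function of $\alpha'$. The number $\mathfrak b_0$ is real and positive.

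The error in Eq. (23) has coefficients $O(j^{-4/3})$. This is the transfer estimate of Flajolet and Odlyzko [9], obtained by integrating along the outer boundary of $\mathcal D$ and avoiding $s=1$ on an arc of radius $1/j$.

For the explicit term we wrap the contour around the cut $s>1$, where $L=-\ln(s-1)\pm i\pi$:

$$[s^j]\frac{L}{1+\mathfrak b_PL}=\int_1^{e^\eta}\frac{s^{-j-1}\,ds}{[1-\mathfrak b_P\ln(s-1)]^2+\pi^2\mathfrak b_P^2}+O(e^{-\eta j})=\frac{1+O(1/\ln j)}{j\,(1+\mathfrak b_P\ln j)^2}. \tag{24}$$

To obtain the last form, put $s=1+t/j$. For $t\le\sqrt j$, replacing the denominator by $(1+\mathfrak b_P\ln j)^2$ causes a relative error $O((1+\ln^2t)/\ln j)$, uniformly in $\varepsilon$. The range $t>\sqrt j$ contributes $O(e^{-c\sqrt j})$.

Combining these estimates with Eq. (15), we arrive at

$$e^{2m_0r}h_J(r)=\int_{|P|\le P_0}\frac{d^2P}{(2\pi)^2}\,e^{-2jE(P/2)}\Big\{\frac{A_1(P)\,[1+O(1/\ln j)]}{j\,(1+\mathfrak b_P\ln j)^2}+O(j^{-4/3})\Big\}+O(e^{-cj}). \tag{25}$$

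All constants in this formula are independent of $\varepsilon$.

**Completion of the proof.** The exponential in Eq. (25) concentrates at $|P|=O(j^{-1/2})$. At fixed $\varepsilon$, Laplace's method shows that

$$r^2(1+\mathfrak b_0\ln r)^2e^{2mr}h_J(r)$$

tends to a product of a function of $\alpha$ and a function of $\alpha'$. This product is $(4\pi\beta)^{-2}+O(\varepsilon)$, because $h_J=\gamma_0^2$ at $\varepsilon=0$. The argument after Eq. (18) shows that it is constant.

By Eq. (22), $(1+\mathfrak b_P\ln j)/(1+\varepsilon b_J\ln j)$ is bounded above and below in modulus. It tends to one as $(\varepsilon,P)\to0$, uniformly in $j$. Equations (18) and (25) therefore also give

$$[1+\varepsilon b_J\ln(1+r)]^2\,\frac{h_J(r)}{\gamma(r)^2}\longrightarrow1 \tag{26}$$

as $\varepsilon\to0$ and $r\to\infty$ jointly, with no relation between the two.

On bounded intervals of $r$, Eqs. (8), (10) and (11) give $h_J\to\gamma_0^2$ and $\gamma\to\gamma_0>0$ uniformly as $\varepsilon\to0$. So Eq. (26) holds uniformly for all $r\ge0$. With Eq. (9), this proves (b). It also proves (d), since $\lim_{r\to\infty}h_0/h_{g_s}=(b_{g_s}/b_0)^2+o(1)$.

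Finally, insert (a) and (b) into Eq. (1). On the strip $|\mathrm{Im}\,q|\le2m$, the integrand divided by $q$ is bounded at large $r$ by $C/[r(1+\varepsilon b\ln r)^2]$. This is integrable, which gives analyticity and boundedness. At $q=2im$,

$$S(2im)=[1+o(1)]\,\frac{g_s}{16\pi\beta^2mn}\int_1^\infty\frac{dr}{r(1+\varepsilon b\ln r)^2}.$$

The integral equals $1/(\varepsilon b)$, and Eq. (3) follows. ∎

## DISCUSSION

Equation (2) extends the normal-phase boson formula of Ref. [1] to an interacting gas and reduces to it at $\varepsilon=0$. It shows that the limits $\varepsilon\to0$ and $r\to\infty$ do not commute. The ratio $g_s(g-1)/F^2$ tends to $1$ if the coupling is removed first, and to $0$ if the distance is increased first. When $\varepsilon\ln r\to t$, it tends to $(1+bt)^{-2}$. The discrepancy persists although $F$ is the exact interacting coherence function.

The same effect appears in the structure factor. For the ideal gas, $S(i\kappa)$ diverges logarithmically as $\kappa\uparrow2m_0$, whereas repulsion cuts it off at the value (3). The spin correlations change as well. In the ideal gas $g_{\ne}=1$, while the limit in Eq. (4) is at most $-8+o(1)$, because $v_1\ge v_0$.

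To express the coefficient in familiar terms, let $a=\varepsilon v_0/8\pi$ be the Born scattering length, $\xi=1/m_0$ the coherence length and $\lambda=\sqrt{4\pi\beta}$ the thermal wavelength. When $\xi$ is much larger than the range of $v$,

$$\varepsilon b\simeq2\pi(1+g_s)\,\frac{a\xi}{\lambda^2}.$$

At weak coupling the suppression of the bunching is therefore large only far out in the tail.

The closest earlier results concern classical lattice spins. Polyakov [10] predicted the factor $(r\ln r)^{-2}$ for energy correlations of the three-dimensional Ising model. Minlos and Zhizhina proved it at high temperature; see Ref. [11], which also lists related work. Ott and Velenik [12] proved matching upper and lower bounds throughout the disordered phase. The picture of two repelling strands comes from that literature. Recursions in a modified external potential, such as Eq. (7), are known for classical repulsive gases [13]. To our knowledge, the theorem is the first result of this kind for a continuum quantum gas. It also gives the explicit coefficient and the whole crossover from ideal behaviour.

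The proof requires a bounded potential of finite range, and the allowed coupling depends on $\beta$ and $\mu$. It does not cover hard cores, the critical point, the condensed phase or fermions.
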